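\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ek}{E_{\rm kin}}
\newcommand{\un}{\mathbf 1}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}

\title[The inverse problem for arbitrary densities]{The inverse problem of quantum statistical physics for arbitrary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

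\begin{document}

\begin{abstract}
Which functions $n\ge0$ are local densities of a thermal equilibrium $\exp(-(-\Delta+A))$? We prove that every $n$ with $\sqrt n\in H^1_{loc}$ is one, in any dimension, on the torus and in the whole space. This condition is necessary for the kinetic energy to be locally finite. The density may vanish, have infinite mass and grow arbitrarily fast. The potential $A$ is the Bohm potential plus a locally integrable function, which is as smooth as $n$ where $n$ is positive. It is unique when the mass of large balls grows at most quadratically, and it yields the minimizer of the quantum free energy when $\sqrt n\in H^1$ and $n\log n\in L^1$. Uniqueness is false in general: for some $a>0$, the density $e^{ax_1}$ comes from two different real analytic potentials.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the map which sends a potential $A$ to the local density of the thermal equilibrium
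\begin{equation}\label{gibbs}
\varrho=\exp\big(-(-\Delta+A)\big).
\end{equation}
Given a function $n\ge 0$, is there a potential for which the kernel of $\varrho$ satisfies $\rho(x,x)=n(x)$, and is there only one?

The question comes from the quantum fluid models of Degond and Ringhofer \cite{DR}, see also \cite{QET}. There the moment equations are closed with the quantum Maxwellian, the minimizer of the free energy among density operators with prescribed density. Formally this minimizer has the form \eqref{gibbs}, and the Lagrange multiplier $A$ is called the quantum chemical potential. In density functional theory the same question is known as $v$-representability at positive temperature \cite{Mermin}. Classical and lattice versions are treated in \cite{CCL,CCR}.

M\'ehats and Pinaud \cite{MP} proved that on the one-dimensional torus, for a strictly positive $n\in H^1$, the minimizer exists, is unique, and has the form \eqref{gibbs} with $A\in H^{-1}$. They singled out the dimension and the positivity of $n$ as the two restrictions of their characterization, and later constructed the minimizer in $\RR^d$ \cite{MP2}. The closest result to ours is due to Duboscq and Pinaud \cite{DP}. For $n$ of finite mass with $\sqrt n\in H^1(\RR^d)$ and $n\log n\in L^1(\RR^d)$, they identify $-\log\varrho$ with the closure of a quadratic form restricted to the span of the eigenfunctions of $\varrho$ itself. They also note that it is unclear whether regularity of $n$ improves the self-consistent terms in $A$. More recently, the one-dimensional theorem was obtained for interacting fermions \cite{Sutter}, and at zero temperature the problem was solved on closed manifolds near a potential with a spectral gap \cite{SuLiu}.

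Here we settle the existence question completely. Theorem \ref{main} gives a potential for every density compatible with a locally finite kinetic energy, in any dimension, with no positivity assumption and no condition at infinity. In the setting of \cite{DP}, it characterizes the minimizer through a form whose domain depends only on $n$. It also answers the regularity question: the self-consistent part of $A$ is as smooth as $n$. One would then like the correspondence between $A$ and $n$ to be a bijection. Theorem \ref{uniq} shows that it is one for all densities of finite mass and for many infinite systems, but not in general.

Several ideas are borrowed. The separation of the Bohm potential, formula \eqref{Vformula} and the normalized perturbations of Section \ref{s4} come from \cite{DP}, and Lemma \ref{entropy}(ii) comes from \cite{MP}. We view the state as an almost harmonic map into the unit sphere of a Hilbert space. For such maps, semiboundedness of the associated Schr\"odinger operator is known to imply minimality \cite{Vin}, and we use it in a similar way. Our regularity proof adapts the theory of harmonic maps with small range \cite{HKW,Caf}; here the smallness is supplied by the positivity of the heat kernel. The Phragm\'en--Lindel\"of argument in Lemma \ref{boundary} follows \cite{CS}.

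Section \ref{s2} contains the statements, and Section \ref{s3} the basic properties of the quadratic forms. The potential is constructed in Section \ref{s4} for densities with compact support and in Section \ref{s5} in general. Sections \ref{s6} and \ref{s7} deal with regularity and uniqueness. One question remains open: we do not know whether subexponential growth of the mass is enough for uniqueness.

\section{Notations and main result}\label{s2}

Let $d\geq1$, let $X$ be $\RR^d$ or the torus $\TT^d$, and let $H=-\Delta$. We write $\Omega_R$ for the open ball of radius $R$ centered at $0$ if $X=\RR^d$, and $\Omega_R=X$ on the torus. For a density operator $\sigma=\sum\lambda_p\pr{\phi_p}$ on $L^2(X)$, that is a nonnegative trace class operator, we set
\[
n[\sigma]=\sum\lambda_p|\phi_p|^2,\quad \Ek(\sigma)=\sum\lambda_p\|\nabla\phi_p\|_{L^2}^2,\quad F(\sigma)=\Tr\beta(\sigma)+\Ek(\sigma),
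\]
where $\beta(s)=s\log s-s$. We say that $\varrho$ has locally finite energy if $\chi\varrho\chi$ is a density operator with $\Ek(\chi\varrho\chi)<\infty$ for all real $\chi\in C_c^\infty$. Since $\|\nabla\sqrt{n[\sigma]}\|_{L^2}^2\le\Ek(\sigma)$, the density of such a state satisfies
\begin{equation}\label{hyp}
n\ge0,\qquad\sqrt n\in H^1_{loc}(X).
\end{equation}
This is our only standing assumption, apart from $n\not\equiv0$.

Set $d\mu=n\,dx$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\mu)$. The isometry $f\mapsto\sqrt nf$ embeds $L^2(\mu)$ into $L^2(X)$, and operators are extended by zero. Let $\D$ be the set of real bounded functions $f$ with compact support such that $\sqrt nf\in H^1(X)$, identified when equal $\mu$-a.e. For $f\in\D$ we define
\[
\nabla f=\frac{\nabla(\sqrt nf)-f\nabla\sqrt n}{\sqrt n}\in L^2(\mu).
\]
Let $\D_R$ be the set of $f\in\D$ vanishing outside $\Omega_R$. We look for potentials of the form
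\begin{equation}\label{A}
A=\frac{\Delta\sqrt n}{\sqrt n}+V,\qquad V\in L^1_{loc}(\mu)\ \text{real}.
\end{equation}
This means that $A$ is the linear form $\langle A,nf\rangle=-\int\nabla\sqrt n\cdot\nabla(\sqrt nf)\,dx+\int Vf\,d\mu$, $f\in\D$. At $\varphi=\sqrt nf$, the quadratic form of $H+A$ equals
\[
\int|\nabla\varphi|^2dx+\langle A,\varphi^2\rangle=\int\big(|\nabla f|^2+Vf^2\big)d\mu=:Q_V(f).
\]
In infinite volume $H+A$ need not be bounded from below, so we define the Gibbs state as a thermodynamic limit.

\begin{definition}
We call $V$ \emph{admissible} if, for every $R$, the form $Q_V$ is bounded from below and closable on $\D_R$. We then denote by $\FF_R$ the domain of its closure and by $K_R$ the associated operator on $L^2(\Omega_R,\mu)$, and we set $\varrho_R=e^{-K_R}$. We say that $A$, or $V$, \emph{represents} $n$ if in addition each $\varrho_R$ is trace class and $n[\varrho_R]\to n$ in $L^1_{loc}$ as $R\to\infty$.
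\end{definition}

We will see that the kernels of $\varrho_R$ then increase to a limit, locally in trace norm. This limit is $\exp(-(H+A))$, and its density is $n$. If $n$ is positive and $n,V$ are smooth, then $K_R$ is the Dirichlet realization of $-\Delta+A$ and the limit is the usual Feynman--Kac kernel.

\begin{theorem}\label{main}
Let $n$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[(i)] There is a potential $A$ of the form \eqref{A} which represents $n$. The state $\exp(-(H+A))$ has locally finite energy.
\item[(ii)] If $\sqrt n\in H^1(X)$ and $n\log n\in L^1(X)$, then $A$ is unique and $V\in L^1(\mu)$. The form $Q_V$ is bounded from below and closable on $\D$. With $H+A$ the operator of its closure, $\exp(-(H+A))$ is the unique minimizer of $F$ among the density operators with finite kinetic energy and density $n$.
\item[(iii)] Let $A$ represent $n$ and let $O$ be an open set with $\log n\in L^\infty_{loc}(O)$. For each compact subset of $O$ there are $C,\alpha>0$ such that
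\[
\int_{B(x,r)}|V|\le Cr^{d-2+\alpha}
\]
for $x$ in this subset and $r$ small. If moreover $n\in C^{m,\gamma}_{loc}(O)$, with $m\ge0$ and $0<\gamma<1$, then $V\in C^{m,\gamma}_{loc}(O)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uniq}
The potential which represents $n$ is unique in the following cases:
\begin{enumerate}
\item[(a)] $\mu(\Omega_R)=O(R^2)$ as $R\to\infty$;
\item[(b)] $X=\RR^d$ and $\log n$ is bounded and Lipschitz.
\end{enumerate}
On the other hand, there is $a>0$ such that $n(x)=e^{ax_1}$ is represented on $\RR^d$ by two different real analytic potentials.
\end{theorem}

\begin{remark}
If $X=\TT^1$ and $0<n\in H^1$, then $\D=H^1$ and $A\in H^{-1}$, so (ii) contains the main theorem of \cite{MP}. On $\TT^d$ the hypotheses of (ii) follow from \eqref{hyp}.
\end{remark}

\begin{remark}
By (i) and (iii), every positive $C^\infty$ function on $\RR^d$, whatever its behaviour at infinity, is the diagonal at time one of the heat kernel of $-\Delta+A$ for some $A\in C^\infty$.
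\end{remark}

\noindent\emph{Outline of the proof.} For a density with compact support, we minimize $F$ and identify the minimizer with Lemma \ref{ident}. For a general density we truncate $n$ and pass to the limit. This rests on two estimates which do not see the behaviour of $n$ at infinity: a local bound on the energy (Lemma \ref{local}) and a Gaussian bound on the effect of a distant boundary (Lemma \ref{boundary}). Uniqueness in case (a) follows from a capacity estimate. The counterexample bifurcates from a linear potential.

\section{Basic properties of the forms and of the Gibbs states}\label{s3}

The set $\D$ contains the Lipschitz functions with compact support. It is stable under $\max$, $\min$ and $C^1$ maps $\Phi$ with $\Phi(0)=0$, and the usual rules for gradients hold. Indeed $\sqrt n\,\Phi(f_1,\dots,f_k)$ is a homogeneous Lipschitz function of $(\sqrt n,\sqrt nf_1,\dots,\sqrt nf_k)$, so the chain rule in $H^1$ applies. Rellich's theorem applied to $\sqrt nf_k$ gives the following.

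\smallskip\noindent
(C) \emph{If $f_k\in\D_R$ is uniformly bounded and $\nabla f_k$ is bounded in $L^2(\mu)$, then a subsequence converges $\mu$-a.e. to some $f\in\D_R$, and $\nabla f_k\rightharpoonup\nabla f$. Along it, $Q_V(f)\le\liminf Q_V(f_k)$ and $Q_V(f_k,g)\to Q_V(f,g)$ for $g\in\D$.}

\smallskip\noindent
For a uniformly bounded sequence, the gradient bound in (C) follows from an upper bound on $Q_V(f_k)$.

\begin{lemma}\label{forms}
Let $V$ be admissible.
\begin{enumerate}
\item[(i)] Multiplication by a Lipschitz function $\eta$ is continuous on $\FF_R$, and
\begin{equation}\label{IMS}
Q_V(\eta f)=Q_V(f,\eta^2f)+\int|\nabla\eta|^2f^2d\mu.
\end{equation}
\item[(ii)] The bounded elements of $\FF_R$ belong to $\D_R$.
\item[(iii)] For $r<R$, $\FF_r$ is the set of $f\in\FF_R$ vanishing outside $\Omega_r$. Moreover $0\le e^{-tK_r}f\le e^{-tK_R}f$ for $f\ge0$.
\end{enumerate}
\end{lemma}

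\begin{proof}
(i) On $\D_R$, \eqref{IMS} is the Leibniz rule. Add it to the same identity for $(M^2-\eta^2)^{1/2}$, where $M>\sup_{\Omega_R}|\eta|$. Since $Q_V$ is bounded from below, this gives $Q_V(\eta f)\le M^2Q_V(f)+C\|f\|^2$, and we conclude by density.

(ii) Let $0\le\chi\in\D_{R+1}$ equal $1$ on $\Omega_R$, and let $M>0$. For $g\in\D_R$,
\[
Q_V(g\wedge M)+Q_V(g\vee M\chi)=Q_V(g)+Q_V(M\chi),
\]
so $Q_V(g\wedge M)\le Q_V(g)+C(1+\|g\|^2)$. If $|f|\le M$ and $f_k\in\D_R$ tends to $f$ in $\FF_R$, then $Q_V$ is therefore bounded on the truncations of $f_k$ at the levels $\pm M$. Now apply (C).

(iii) We have $Q_V(|f|)=Q_V(f)$ on $\D_R$, hence $Q_V(|f|)\le Q_V(f)$ on $\FF_R$. By the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, $e^{-tK_R}$ preserves positivity. Let $0\le f\in\FF_R$ vanish outside $\Omega_r$, and let $f_k\in\D_R$ tend to $f$ in $\FF_R$. The functions $f\wedge (f_k)_+$ belong to $\D_r$ by (ii), are bounded in $\FF_R$ and tend to $f$ in $L^2(\mu)$. So $f\in\FF_r$, and the general case follows from $f=f_+-f_-$. By monotone convergence of forms \cite{Simon}, $e^{-tK_r}$ is then the strong limit of $\exp(-t(K_R+\lambda\un_{\Omega_r^c}))$ as $\lambda\to\infty$. Trotter's formula gives the inequality.
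\end{proof}

The next lemma identifies the closure of $Q_V$ without any relative bound on $V$.

\begin{lemma}\label{ident}
Let $V\in L^1_{loc}(\mu)$ be such that $Q_V$ is bounded from below on $\D_R$. Assume that $L^2(\Omega_R,\mu)$ has an orthonormal basis $(\psi_p)\subset\D_R$ with
\[
Q_V(\psi_p,f)=E_p(\psi_p,f)\quad\text{for all }f\in\D_R,\qquad\sum e^{-E_p}\psi_p^2\le1.
\]
Then $Q_V$ is closable on $\D_R$, and the operator of its closure is $K=\sum E_p\pr{\psi_p}$.
\end{lemma}

\begin{proof}
Choose $c$ such that $q=Q_V+c\|\cdot\|^2\ge\|\cdot\|^2$, and let $\ell$ be the form of $K+c$. It suffices to show that $q=\ell$ on $\D_R$. Denote by $f_N$ the partial sums of the expansion of $f$ in the basis.

For $f\in\D_R$ we have $q(f)=\ell(f_N)+q(f-f_N)$, so $\ell\le q$ on $\D_R$. It follows that $\ell(|f|)\le q(|f|)=\ell(f)$ on the span of the $\psi_p$, which is a core of $\ell$. Thus $e^{-tK}$ preserves positivity, and
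\[
g=e^{-K}1,\qquad h=(K+c)^{-1}g
\]
are nonnegative. In fact $h>0$ a.e. in $\Omega_R$, because $(\un_S,h)\ge(\un_S,(K+c)^{-1}e^{-K}\un_S)>0$ whenever $S\subset\Omega_R$ has positive measure. By Cauchy--Schwarz and $\sum e^{-E_p}\psi_p^2\le1$, the partial sums $h_N$ are uniformly bounded. Hence (C) gives $h\in\D_R$ and $q(h,f)=(g,f)$ for $f\in\D_R$.

Let $f\in\D_R$, $M>0$ and $v=(f-Mh)_+$. Then $q(f-v,v)=Mq(h,v)\ge0$, so $q(f-v)\le q(f)$. The truncation $\pi_Mf=(f\wedge Mh)\vee(-Mh)$ therefore satisfies $q(\pi_Mf)\le q(f)$. Using (C) twice, we obtain
\[
q(f)\le\liminf_{M\to\infty}q(\pi_Mf)\le\liminf_{M\to\infty}\liminf_{N\to\infty}q(\pi_Mf_N)\le\ell(f).\qedhere
\]
\end{proof}

In the rest of this section $V$ represents $n$. Let $(E_p,\psi_p)$ be the real spectral elements of $K_R$, and set
\[
u_p=e^{-E_p/2}\psi_p,\qquad\nu_R=\sum u_p^2,\qquad U_R(x)=\sum u_p(x)\psi_p\in L^2(\mu).
\]
Thus $n[\varrho_R]=n\nu_R$, and $U_R$ is the kernel of $e^{-K_R/2}$. By Lemma \ref{forms}(iii), $U_R$ is nonnegative and increases with $R$, and $\nu_R=|U_R|^2$ increases to $1$. So $U_R$ converges in $L^2_{loc}(\mu;L^2(\mu))$ to a map $U$ with
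\begin{equation}\label{U}
|U(x)|=1,\qquad U(x)\cdot U(y)\ge0.
\end{equation}
Here and below, $|\cdot|$ and the dot refer to the Hilbert space in which a map takes its values. Consequently $\varrho_R$ converges locally in trace norm to the kernel $\sqrt{n(x)n(y)}\,U(x)\cdot U(y)$, as announced.

Each $\psi_p$ is bounded, hence belongs to $\D_R$. If $f\in\D$ vanishes outside a set $S$ and $\|f\|=1$, Jensen's inequality gives $e^{-Q_V(f)}\le(f,\varrho_Rf)\le\mu(S)$ for large $R$. Therefore
\begin{equation}\label{lower}
Q_V(f)\ge-\log\mu(S)\,\|f\|^2\quad\text{if $f\in\D$ vanishes outside }S.
\end{equation}

\begin{lemma}\label{local}
Let $B$ be a ball, of small radius if $X=\TT^d$, and let $2B$ be its double. Set $\kappa_R=\sum|\nabla u_p|^2$ and $m_{j,R}=\sum|E_p|^ju_p^2$. For all $R$ large enough and all integers $j\ge1$,
\[
\int_B(\kappa_R+m_{j,R})\,d\mu\le C,
\]
where $C$ depends only on $j$, $d$, the radius of $B$ and a bound on $\|\sqrt n\|_{H^1(2B)}$.
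\end{lemma}

\begin{proof}
Let $\chi$ be a Lipschitz cutoff, equal to $1$ on $B$ and supported in $2B$. By \eqref{IMS},
\begin{equation}\label{IMSp}
Q_V(\chi u_p)=E_p\|\chi u_p\|^2+\int|\nabla\chi|^2u_p^2\,d\mu.
\end{equation}
Let $I_N=\sum_{p\le N}\int|\nabla(\chi u_p)|^2d\mu$. Lemma \ref{elem}(i) with $\phi_p=\sqrt n\psi_p$ gives
\begin{equation}\label{pos}
\sum_{p\le N}(E_p)_+^j\|\chi u_p\|^2\le\tfrac12I_N+C.
\end{equation}
Summing \eqref{IMSp} and using \eqref{pos} with $j=1$, we find
\[
\tfrac12I_N\le C-\int V\chi^2\sum_{p\le N}u_p^2\,d\mu.
\]
As $N\to\infty$ and then $R\to\infty$, the last integral tends to $Q_V(\chi)-\int|\nabla\chi|^2d\mu$, which is at least $-C$ by \eqref{lower}. This bounds $\int_B\kappa_Rd\mu$ and, by \eqref{pos}, the contribution of the positive $E_p$ to $m_{j,R}$.

If $E_p<-2\log_+\mu(2B)$, then \eqref{lower} and \eqref{IMSp} give $|E_p|\|\chi u_p\|^2\le2\int|\nabla\chi|^2u_p^2d\mu$. Iterating with $j$ nested cutoffs, we get $|E_p|^j\int_Bu_p^2d\mu\le C\int_{2B}u_p^2d\mu$, which can be summed over $p$. The remaining $E_p$ are bounded.
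\end{proof}

In particular $\exp(-(H+A))$ has locally finite energy, by lower semicontinuity of $\Ek$.

\begin{lemma}\label{boundary}
Let $X=\RR^d$, $2r\le R\le R'$ and $M=\max(1,\mu(\Omega_r))$. For every real unit vector $f\in L^2(\Omega_r,\mu)$ and $0<t\le1$,
\[
\big|\big(f,(e^{-tK_{R'}}-e^{-tK_R})f\big)\big|\le2M\exp\Big(-\frac{R^2}{32}\Big(\frac1t-1\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $w(t)=(e^{-tK_{R'}}-e^{-tK_R})f$ and $\varphi(t)=(f,w(t))$. For $\alpha>0$ set $\eta=(e^{\alpha(R-|x|)}-1)_+$, so that $|\nabla\eta|^2\le2\alpha^2(\eta^2+1)$. By Lemma \ref{forms}, $\eta^2w\in\FF_R$ and
\[
\frac12\frac d{dt}\|\eta w\|^2=-Q_V(w,\eta^2w)\le(C+2\alpha^2)\|\eta w\|^2+2\alpha^2\|w\|^2.
\]
Since $w(0)=0$, we get $\|\eta w(t)\|^2\le Ce^{4\alpha^2t}$ for $t\le1$, with $C$ independent of $\alpha$. On $\Omega_r$ we have $\eta\ge e^{\alpha R/2}-1$. The choice $\alpha=R/(8t)$ gives $\varphi(t)=O(e^{-b/t})$ as $t\to0$, where $b=R^2/32$.

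The implied constant depends on $R$ and $R'$, and we now remove this dependence. The function $\varphi$ is holomorphic for $\Ree z>0$. The convex function $t\mapsto(f,e^{-tK_R}f)$ is at most $M$ at $t=0$ and at $t=1$, and the same holds for $R'$. So $|\varphi(z)|\le2M$ for $0<\Ree z\le1$. Consider $e^{b\zeta}\varphi(1/(1+\zeta))$ for $\Ree\zeta\ge0$. It grows at most exponentially, it is bounded on the positive real axis, and it is bounded by $2M$ on the imaginary axis. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants and then in the half-plane, bounds it by $2M$ everywhere. Take $\zeta=1/t-1$.
\end{proof}

\section{Existence and characterization of the minimizer in a compact setting}\label{s4}

\begin{proposition}\label{compact}
Assume that $X=\TT^d$ or that $n$ has compact support. Then $F$ has a minimizer $\varrho$ among the real density operators with finite kinetic energy and density $n$. Write $\varrho=\sum\pr{\sqrt nu_p}$, where the $u_p$ are real and orthogonal in $L^2(\mu)$ and $\|u_p\|^2=\lambda_p=e^{-E_p}$. Then
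\begin{equation}\label{Vformula}
V=e-\kappa,\qquad e=\sum E_pu_p^2,\qquad\kappa=\sum|\nabla u_p|^2,
\end{equation}
belongs to $L^1(\mu)$ and represents $n$, and $\varrho_R=\varrho$ for large $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} The state $\pr{\sqrt n}$ is a competitor. By Lemma \ref{elem}(i), every competitor has finite entropy and satisfies $F(\sigma)\ge\frac34\Ek(\sigma)-C$. Write a minimizing sequence as $\sum_p\pr{w_p^k}$, with orthogonal $w_p^k$ of nonincreasing norms. Its energy is bounded, so $\|w_p^k\|_{L^2}^2\le Cp^{-1-2/d}$ by Lemma \ref{elem}(ii). Along a subsequence, each $w_p^k$ converges weakly in $H^1$ and strongly in $L^2$. The density and the entropy pass to the limit by dominated convergence, and the energy is lower semicontinuous. This gives a minimizer $\varrho$. We have $u_p\in\D$, the vector $u=(u_p)$ satisfies $|u|=1$, and $e,\kappa\in L^1(\mu)$.

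\step{Step 2: competitors.} Let $v=(v_q)\subset\D$ be such that $|v|$ is bounded above and below and $|\nabla v|\in L^2(\mu)$. Set $a=1/|v|$. Then $\sigma=\sum\pr{\sqrt n\,av_q}$ has density $n$, and its nonzero spectrum is that of the matrix $G_{qr}=(av_q,av_r)$. Since $av$ is a unit vector,
\begin{equation}\label{kin}
\Ek(\sigma)-\|\nabla\sqrt n\|_{L^2}^2=\int|\nabla(av)|^2d\mu\le\int a^2|\nabla v|^2d\mu,
\end{equation}
with equality for $v=u$.

\step{Step 3: the Euler--Lagrange equation.} Fix $p$ and $f\in\D$. Let $v$ be obtained from $u$ by replacing $u_p$ with $u_p+tf$, so that $a^{-2}=1+2tfu_p+t^2f^2$. By \eqref{kin},
\[
\Ek(\sigma)-\Ek(\varrho)\le2t\int(\nabla u_p\cdot\nabla f-\kappa u_pf)\,d\mu+O(t^2).
\]
Let $\Lambda=\operatorname{diag}(\lambda_q)$. We have $\xi\cdot G\xi=\int a^2(\xi\cdot u+t\xi_pf)^2d\mu$ and $\lambda_p\xi_p^2\le\xi\cdot\Lambda\xi=\|\xi\cdot u\|^2$. Hence $(1-C|t|)\Lambda\le G\le(1+C|t|)\Lambda$, and Lemma \ref{entropy}(i) gives
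\[
\Tr\beta(\sigma)-\Tr\beta(\varrho)\le2t\int(e-E_p)u_pf\,d\mu+O(t^2).
\]
The sum of the two left-hand sides is nonnegative and $t$ has either sign. Therefore $Q_V(u_p,f)=E_p(u_p,f)$.

\step{Step 4: completeness and semiboundedness.} Now take $v=(u,\sqrt sf)$ with $s>0$ small, so that $a^{-2}=1+sf^2$. By \eqref{kin},
\[
\Ek(\sigma)-\Ek(\varrho)\le s\int(|\nabla f|^2-\kappa f^2)\,d\mu+O(s^2).
\]
On $L^2(\mu)$ we have $\sigma=a\varrho a+s\pr{af}$. Apply Lemma \ref{entropy}(i) to the matrix $(au_q,au_r)$, which has the nonzero spectrum of $a\varrho a$, and Lemma \ref{entropy}(ii) to $a\varrho a\le\sigma$. For every $\eta>0$ we obtain
\[
\Tr\beta(\sigma)-\Tr\beta(\varrho)\le s\int ef^2d\mu+s\,(af,\log(\sigma+\eta)af)+O(s^2).
\]
Adding, dividing by $s$ and letting $s\to0$, we get $Q_V(f)\ge-(f,\log(\varrho+\eta)f)$. So $Q_V$ is bounded from below on $\D$. Letting $\eta\to0$, we also see that the kernel of $\varrho$ in $L^2(\mu)$ is orthogonal to $\D$, hence trivial.

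For large $R$ we have $\D_R=\D$, and Lemma \ref{ident} with $\psi_p=u_p/\|u_p\|$ gives $\varrho_R=\varrho$. For smaller $R$, the restriction of $Q_V$ to $\D_R$ is closable, and $\varrho_R$ is trace class by Lemma \ref{forms}(iii).
\end{proof}

\section{Passing to the limit}\label{s5}

\subsection{Proof of Theorem \ref{main}(i)}
It remains to treat $X=\RR^d$. Let $\zeta_k=\min(1,(k+1-|x|)_+)$ and $n_k=\zeta_k^2n$. Denote by $\varrho^k$, $u^k$, $E_p^k$ and $V_k=e_k-\kappa_k$ the objects that Proposition \ref{compact} associates with $n_k$. Note that $n_k=n$ on $\Omega_k$. By Lemma \ref{local}, on each ball and for $k$ large, $\kappa_k$ and $\sum_p|E^k_p|^j(u_p^k)^2$ are bounded in $L^1(\mu)$.

\step{Step 1: convergence of $V_k$.} We claim that a subsequence of $V_k$ converges weakly in $L^1(B,\mu)$ for every ball $B$. Since $e_k^2\le\sum(E_p^k)^2(u_p^k)^2$, the sequence $e_k$ is locally bounded in $L^2(\mu)$. By a diagonal argument, it suffices to find a subsequence of $\kappa_k$ which converges in $L^1_{loc}(B,\mu)$, for a fixed $B$.

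Let $(\xi_j^k)_j$ be orthonormal eigenvectors of the operator $\int_Bu^k\otimes u^kd\mu$ on $\ell^2$, associated with its nonzero eigenvalues in nonincreasing order. Set $v_j^k=\xi_j^k\cdot u^k$. On $B$ we have $|v^k|=1$ and $|\nabla v^k|^2=\kappa_k$. For $f\in\D$ supported in $B$,
\begin{equation}\label{eqv}
Q_{V_k}(v_j^k,f)=(g_j^k,f),\qquad g_j^k=\xi_j^k\cdot(E_p^ku_p^k)_p,
\end{equation}
and $g^k$ is bounded in $L^2(B,\mu;\ell^2)$. The $v_j^k$ are orthogonal in $L^2(B,\mu)$, and their squared norms are the eigenvalues of $\un_B\varrho^k\un_B$. By Lemma \ref{elem}(ii),
\begin{equation}\label{tail}
\int_B(v_j^k)^2d\mu\le C_B\,j^{-1-2/d}.
\end{equation}
Along a subsequence, $v^k\to v$ and $\nabla v^k\rightharpoonup\nabla v$ in $L^2(B,\mu;\ell^2)$, with $|v|=1$.

Let $w=v-v^k$ and let $\chi$ be a Lipschitz function supported in $B$. Since $|w|^2=-2v^k\cdot w$, testing \eqref{eqv} with $\chi^2w_j$ and summing over $j$ gives
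\[
\int V_k\chi^2|w|^2d\mu=2\int\chi^2\nabla v^k\cdot\nabla w\,d\mu+o(1).
\]
Consequently
\[
\sum_jQ_{V_k}(\chi w_j)=\int\chi^2\big(|\nabla v|^2-|\nabla v^k|^2\big)d\mu+o(1).
\]
By \eqref{lower}, the left-hand side is at least $-\log\mu(B)\,\|\chi w\|^2=o(1)$. So $\chi\nabla v^k$ converges strongly in $L^2(\mu)$, which proves the claim. We denote by $V$ the weak limit of $V_k$.

\step{Step 2: $V$ is admissible.} Fix $R$ with $\mu(\Omega_R)>0$ and take $k>R$. Let $K_R^k$ be the operator associated with $V_k$ in $\Omega_R$, with spectral elements $(\epsilon_p^k,\psi_p^k)_{p\ge1}$ in nondecreasing order. We have $\sum_pe^{-\epsilon_p^k}(\psi_p^k)^2\le1$, whence
\begin{equation}\label{weyl}
\epsilon_p^k\ge\log\big(p/\mu(\Omega_R)\big).
\end{equation}
Since $Q_{V_k}\to Q_V$ on $\D_R$, the form $Q_V$ is bounded from below on $\D_R$, and each $\epsilon_p^k$ is bounded above by the min-max principle. For fixed $p$, the functions $\psi_p^k$ are thus uniformly bounded. Their gradients are bounded in $L^2(\mu)$, because $V_k$ is bounded in $L^1(\Omega_R,\mu)$. By (C) we may assume that $\epsilon_p^k\to E_p$ and $\psi_p^k\to\psi_p\in\D_R$ a.e.

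A weakly convergent sequence in $L^1$ is equi-integrable, so $\int V_k\psi_p^kf\,d\mu\to\int V\psi_pf\,d\mu$. Hence $Q_V(\psi_p,f)=E_p(\psi_p,f)$ for $f\in\D_R$. The orthonormal family $(\psi_p)$ is complete. To see this, let $k\to\infty$ and then $N\to\infty$ in
\[
(\epsilon_{N+1}^k-\epsilon_1^k)\Big(\|f\|^2-\sum_{p\le N}(\psi_p^k,f)^2\Big)\le Q_{V_k}(f)-\epsilon_1^k\|f\|^2,\qquad f\in\D_R,
\]
and use \eqref{weyl}. By Fatou's lemma $\sum e^{-E_p}\psi_p^2\le1$, so Lemma \ref{ident} applies. Thus $V$ is admissible and $n[\varrho_R]\le n$. Moreover $e^{-K_R^k}\to\varrho_R$ in operator norm, again by \eqref{weyl}. No further extraction is needed for this, since the limit depends only on $V$.

\step{Step 3: no mass is lost.} Fix $r\ge1$, take $k>R\ge2r$, and let $f$ be a real unit vector of $L^2(\Omega_r,\mu)$. The functions $z(t)=(f,(\varrho^k)^tf)$ and $z_R(t)=(f,e^{-tK_R^k}f)$ are convex. Hence, for $0<t<1$,
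\[
z_R(t)\le1-t+z_R(1),\qquad z(1)-z(t)\le(1-t)z'(1)\le C_r(1-t),
\]
where we used $z'(1)\le\int_{\Omega_r}\sum|E_p^k|(u_p^k)^2d\mu$. Take $t=1-1/R$. Lemma \ref{boundary}, applied to $n_k$, gives $|z(t)-z_R(t)|\le C_re^{-R/32}$, and therefore $z(1)-z_R(1)\le C_r/R$. The operator $\varrho^k-e^{-K_R^k}$ has a nonnegative symmetric kernel, so this bounds the operator norm of its restriction to $\Omega_r$. With Step 2 we obtain
\begin{equation}\label{close}
\limsup_{k\to\infty}\big\|\un_{\Omega_r}(\varrho^k-\varrho_R)\un_{\Omega_r}\big\|_{op}\le C_r/R.
\end{equation}
By \eqref{tail}, the $N$ largest eigenvalues of $\un_{\Omega_r}\varrho^k\un_{\Omega_r}$ add up to at least $\mu(\Omega_r)-C_rN^{-2/d}$. It follows that
\[
\int_{\Omega_r}n[\varrho_R]\,dx\ge\mu(\Omega_r)-C_rN^{-2/d}-C_rN/R.
\]
Let $R\to\infty$ and then $N\to\infty$. Since $n[\varrho_R]\le n$, we conclude that $V$ represents $n$. \qed

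\subsection{Proof of Theorem \ref{main}(ii)}
Uniqueness is case (a) of Theorem \ref{uniq}, which is proved independently in Section \ref{s7}. Let $\varrho=\exp(-(H+A))$. On the torus, $V\in L^1(\mu)$ and $\Ek(\varrho)<\infty$ by Proposition \ref{compact}. On $\RR^d$ we use the logarithmic Sobolev inequality for systems \cite{DFLP}, in the form
\begin{equation}\label{LS}
\Tr\sigma\log\sigma+\tfrac12\Ek(\sigma)\ge\int n[\sigma]\log n[\sigma]\,dx,
\end{equation}
valid when $n[\sigma]\log n[\sigma]\in L^1$. Since $F(\varrho^k)\le F(\pr{\sqrt{n_k}})\le C$, it bounds the energy and the entropy of $\varrho^k$, hence $\int|V_k|n_kdx$. So $V\in L^1(\mu)$. By \eqref{close}, $\varrho^k\to\varrho$ locally in norm, so $\Ek(\varrho)<\infty$.

By \eqref{lower}, $Q_V\ge-\log\mu(X)\|\cdot\|^2$ on $\D$. Let $f_k\in\D$ be a Cauchy sequence for the form norm which tends to $0$ in $L^2(\mu)$. Given $g\in\D$, take a cutoff $\chi$ equal to $1$ near its support. As in Lemma \ref{forms}(i), $\chi f_k$ is bounded in some $\FF_R$, so it tends weakly to $0$ there. Hence $Q_V(f_k,g)=Q_V(\chi f_k,g)\to0$, and $Q_V$ is closable on $\D$. Let $K$ be the operator of the closure. The increasing union of the $\FF_R$ is a form core of $K$, so $\varrho_R\to e^{-K}$ strongly \cite{Simon}. Thus $\varrho=e^{-K}$.

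Finally let $\sigma=\sum\pr{\sqrt nv_q}$ be any density operator, real or not, with density $n$ and finite energy. Its entropy is finite by \eqref{LS} or Lemma \ref{elem}(i), and $|v|=1$. Since $V\in L^1(\mu)$, cutting off shows that each $v_q$ lies in the form domain of $K$, with form value $\int(|\nabla v_q|^2+V|v_q|^2)d\mu$. Summing over $q$, we get
\[
\Tr(K\sigma)=\Ek(\sigma)-\|\nabla\sqrt n\|_{L^2}^2+\int V\,d\mu.
\]
This holds for $\varrho$ too, so $F(\sigma)-F(\varrho)=\Tr\sigma(\log\sigma-\log\varrho)$. The two states have the same trace, so this relative entropy is positive unless $\sigma=\varrho$. \qed

\section{Regularity of the potential}\label{s6}

We prove Theorem \ref{main}(iii). We work in a ball $B$ with $2B\Subset O$, and write $L=-n^{-1}\operatorname{div}(n\nabla\,\cdot)$. The constants depend only on the radius of $B$ and on bounds for $\|\log n\|_{L^\infty(2B)}$, $\|\sqrt n\|_{H^1(2B)}$ and, from Step 3 on, the H\"older norm of $n$ in $2B$. We denote by $B_r$ small concentric balls in the interior of $B$, and by $\langle\cdot\rangle_r$ the Lebesgue average over $B_r$.

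\step{Step 1: the equation for $U$.} Let $U_R^{(j)}(x)=\sum E_p^ju_p(x)\psi_p$. Componentwise,
\begin{equation}\label{eqj}
LU_R^{(j)}+VU_R^{(j)}=U_R^{(j+1)}.
\end{equation}
For even $q$, Jensen's inequality gives $|U_R^{(j)}|^q\le m_{jq,R}$. By Lemma \ref{local}, $U_R^{(j)}$ is bounded in $L^q(B)$ for all finite $q$, and $U_R$ is bounded in $H^1(B)$. In the limit $LU+VU=G$, where $G$ is a weak limit of $U_R^{(1)}$ and belongs to every $L^q(B)$, $q<\infty$. Testing with scalar multiples of $U$, we find
\begin{equation}\label{harm}
V=U\cdot G-\kappa,\qquad LU=\kappa U+G^\perp,
\end{equation}
where $\kappa=|\nabla U|^2$ and $G^\perp=G-(U\cdot G)U$.

\step{Step 2: the Morrey estimate.} Inserting a cutoff in \eqref{lower} and using \eqref{harm}, we get $\int_{B_r}\kappa\le Cr^{d-2}$. The ball $B_r$ contains at least $c\delta^{-d}$ disjoint balls of radius $\delta r$, and on one of them $\int\kappa\le C\delta^dr^{d-2}$. By Poincar\'e's inequality, the average $\bar U$ of $U$ over that ball satisfies $1-|\bar U|^2\le C\delta^2\le\frac12$, for a fixed small $\delta$. Since $U(x)\cdot U(y)\ge0$, it follows that
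\begin{equation}\label{mean}
|\langle U\rangle_r|^2\ge\delta^{2d}/2.
\end{equation}

We use the following classical estimate. If $0\le w\in H^1(B_{4r})$ solves $Lw=\nu+g$ with $0\le\nu\in L^1$ and $g\in L^{2d}$, then
\begin{equation}\label{harnack}
\inf_{B_r}w\ge c\big(\langle w\rangle_{2r}+r^2\langle\nu\rangle_{2r}\big)-Cr^{3/2}\|g\|_{L^{2d}(B_{4r})}.
\end{equation}
It combines the weak Harnack inequality \cite[Theorem 8.18]{GT} with the lower bound on the Green function \cite{LSW}. For $d\le2$ one adds dummy variables.

Let $b(r)\in[0,1]$ be the essential infimum of $U(x)\cdot U(y)$ over $B_r\times B_r$. If $\xi$ is $U(y)$ for almost any $y\in B_{4r}$, or if $\xi=\langle U\rangle_{2r}$, then $w=\xi\cdot U-b(4r)$ is nonnegative in $B_{4r}$. By \eqref{harm} it satisfies the above equation with $\nu\ge b(4r)\kappa$ and $|g|\le|G|$. We apply \eqref{harnack} with $\xi=U(y)$, $y\in B_r$. We then bound the term $\langle U\rangle_{2r}\cdot U(y)-b(4r)$ from below by \eqref{harnack} with $\xi=\langle U\rangle_{2r}$. This gives, with a new $c\in(0,1)$,
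\begin{equation}\label{decay}
b(r)-b(4r)\ge c\big(|\langle U\rangle_{2r}|^2-b(4r)\big)+c\,b(4r)\,r^2\langle\kappa\rangle_{2r}-Cr.
\end{equation}
Together with \eqref{mean}, this shows that $b(r)\ge b_0>0$ for small $r$. By Poincar\'e's inequality, $1-|\langle U\rangle_{2r}|^2\le Cr^2\langle\kappa\rangle_{2r}$. For small $r$, \eqref{decay} therefore yields
\[
1-b(r)\le(1-c')(1-b(4r))+Cr,\qquad c'>0,
\]
and so $1-b(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$. Thus $U$ is H\"older continuous with exponent $\alpha/2$. Using \eqref{decay} once more, we get $r^2\langle\kappa\rangle_{2r}\le Cr^\alpha$. With \eqref{harm}, this is the first assertion of (iii).

\step{Step 3: $\kappa$ is bounded if $n\in C^{0,\gamma}$.} Let $h$ be the harmonic function in $B_r$ with the boundary values of $U$. By the maximum principle $|U-h|\le Cr^{\alpha/2}$. Test \eqref{harm} with $U-h$ and freeze $n$ at the center. With $\Phi(r)=\int_{B_r}\kappa$ and $\theta=\min(2\gamma,\alpha/2)$, we obtain for every $\eps>0$
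\begin{equation}\label{camp}
\int_{B_r}|\nabla(U-h)|^2\le Cr^\theta\big(\Phi(r)+C_\eps r^{d-\eps}\big).
\end{equation}
The decay estimates for harmonic functions hold componentwise and can be summed. Hence $\Phi(s)\le C((s/r)^d+r^\theta)\Phi(r)+C_\eps r^{d-\eps}$ for $s<r$. The iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} gives $\Phi(r)\le C_\eps r^{d-\eps}$. Inserting this in \eqref{camp}, we find
\[
\int_{B_s}|\nabla U-\langle\nabla U\rangle_s|^2\le C(s/r)^{d+2}\int_{B_r}|\nabla U-\langle\nabla U\rangle_r|^2+Cr^{d+\theta/2}.
\]
By the same lemma and Campanato's criterion, $\nabla U$ is H\"older continuous. So $\kappa$ is locally bounded and $V\in L^q_{loc}(B)$ for all finite $q$.

\step{Step 4: bootstrap.} Let $\xi$ be a unit vector in the span of the $\psi_p$. By \eqref{eqj}, $L(\xi\cdot U_R^{(j)})$ is locally bounded in every $L^q$, uniformly in $\xi$ and $R$. The interior Schauder estimates \cite[Chapters 6 and 8]{GT} bound $\xi\cdot U_R^{(j)}$ in $C^{1,\gamma}_{loc}$. Taking the supremum over $\xi$ bounds $U_R^{(j)}$ in the same norm. These bounds pass to $U$ and $G$, so $V\in C^{0,\gamma}_{loc}$ by \eqref{harm}.

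Suppose now that $n\in C^{m,\gamma}$ with $m\ge1$, that $V\in C_{loc}^{m-1,\gamma}$, and that all $U_R^{(j)}$ are bounded in $C_{loc}^{m,\gamma}$. The same argument bounds them in $C_{loc}^{m+1,\gamma}$, and $V\in C_{loc}^{m,\gamma}$. This completes the induction and the proof of Theorem \ref{main}. \qed

\section{Uniqueness of the potential}\label{s7}

We prove Theorem \ref{uniq}. In the first two subsections $V$ and $V'$ both represent $n$, and primes refer to $V'$.

\subsection{Case (a)}
Let $0\le\chi\le1$ be Lipschitz with compact support. In the box $\Omega_R$, set $c_{pq}=(\psi_p,\chi\psi'_q)$, $\lambda_p=e^{-E_p}$ and $\lambda_q'=e^{-E'_q}$. By \eqref{IMSp} for $V'$,
\[
\sum_p(E_p-E'_q)c_{pq}^2=Q_V(\chi\psi'_q)-E'_q\|\chi\psi'_q\|^2=\int\big((V-V')\chi^2+|\nabla\chi|^2\big)(\psi_q')^2d\mu.
\]
Multiply by $\lambda'_q$, use $\lambda'_q(E_p-E'_q)\ge2\lambda_q'-2(\lambda_p\lambda'_q)^{1/2}$ and sum over $q$. Adding the same inequality with $V$ and $V'$ exchanged, we obtain
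\[
2\sum_{p,q}\Big(\sqrt{\lambda_p}-\sqrt{\lambda_q'}\Big)^2c_{pq}^2\le\int(V-V')\chi^2(\nu_R'-\nu_R)\,d\mu+2\int|\nabla\chi|^2d\mu.
\]
The first integral on the right tends to $0$ as $R\to\infty$, by dominated convergence.

Let $f\in\D_r$ be a unit vector with $\chi f=f$, and let $0<t\le\frac12$. For each $\delta>0$, the function $s\mapsto s^{2t}$ is uniformly within $\delta$ of a Lipschitz function on $[0,\infty)$. Bounding the operator norm of the Lipschitz part by its Hilbert--Schmidt norm, we get
\[
\limsup_{R\to\infty}\big|\big(f,(e^{-tK_R}\chi-\chi e^{-tK'_R})f\big)\big|\le2\delta+C_\delta\Big(\int|\nabla\chi|^2d\mu\Big)^{1/2}.
\]
On the torus we take $\chi=1$. On $\RR^d$ we take $\chi=\min(1,(2-\log|x|/\log\ell)_+)$ with $\ell\to\infty$, for which (a) gives $\int|\nabla\chi|^2d\mu=O(1/\log\ell)$. In both cases $(f,(e^{-tK_R}-e^{-tK'_R})f)\to0$ as $R\to\infty$.

For fixed $R\ge2r$, the same quantity is then $O(e^{-c/t})$ as $t\to0$, by Lemma \ref{boundary} (on the torus it vanishes). Dividing by $t$ gives $Q_V(f)=Q_{V'}(f)$. As $f\in\D$ is arbitrary, $V=V'$. \qed

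\subsection{Case (b)}
The estimates of Section \ref{s6} are now uniform in space. So $V$ and $V'$ are bounded and $U'$ is Lipschitz. The Gibbs states are given by the heat kernels $p_t$, $p'_t$ of $K=L+V$ and $K'=L+V'$ with respect to $\mu$, and $p_1'(x,y)=U'(x)\cdot U'(y)$. Aronson's bound \cite{Aronson} and the interior gradient estimates for parabolic equations give
\begin{equation}\label{gauss}
|\nabla_x^i\nabla_y^jp_t(x,y)|\le Ct^{-(d+i+j)/2}e^{-c|x-y|^2/t},\qquad i,j\in\{0,1\},\quad t\le1,
\end{equation}
and likewise for $p_t'$. Let $\Gamma(x,y)=\int_0^1p_t(x,y)p'_{1-t}(x,y)\,dt$. Since $p_1(x,x)=p_1'(x,x)$, Duhamel's formula reads $\int\Gamma(x,y)(V-V')(y)\,d\mu(y)=0$. Set $w=e^{-\eps|x|}(V-V')$ with $0<\eps<1$. Multiplying by $e^{-\eps|x|}w(x)$, integrating and symmetrizing, we get
\begin{equation}\label{cosh}
\iint\cosh\big(\eps(|x|-|y|)\big)\,\Gamma(x,y)\,w(x)w(y)\,d\mu\,d\mu=0.
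\end{equation}

For some $c>0$ and all $t\in(0,1)$, the kernel $p'_{1-t}-cp'_1$ is positive definite. By Schur's product theorem,
\[
\iint\Gamma(x,y)\,w(x)w(y)\,d\mu\,d\mu\ge c\int_0^1(wU',e^{-tK}wU')\,dt\ge c\|nwU'\|_{H^{-1}}^2\ge c\|nw\|_{H^{-1}}^2.
\]
The last inequality holds because $U'$ is Lipschitz and $|U'|=1$. On the other hand, by \eqref{gauss}, the kernel $(\cosh(\eps(|x|-|y|))-1)\Gamma$ and its derivatives of order at most one in each variable are bounded by
\[
C\eps^2\int_0^{1/2}t^{-d/2}e^{-c|x-y|^2/t}dt,
\]
an integrable function of $x-y$. By Young's inequality, its contribution to \eqref{cosh} is at most $C\eps^2\|nw\|^2_{H^{-1}}$ in absolute value. For small $\eps$ this forces $w=0$. \qed

\subsection{A density with two potentials}
\emph{Step 1: reduction.} For $a,\omega>0$ and a real $2\pi$-periodic function $W$, let
\[
A(x)=-ax_1+W(\omega x_1)+\frac{a^2}{12}-\frac d2\log(4\pi).
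\]
Let $b_t$ be the Brownian bridge on $[0,1]$ with covariance $2s(1-t)$ for $s\le t$. We have $\operatorname{Var}(\int_0^1b)=1/6$ and $\operatorname{Cov}(b_t,\int_0^1b)=t(1-t)$. The Feynman--Kac and Cameron--Martin formulas show that the density of $\exp(-(H+A))$ is $e^{ax_1}N(\omega x_1)$, where
\[
N(\theta)=\mathbb E\exp\Big(-\int_0^1W\big(\theta+\tau t(1-t)+\sqrt\sigma\,b_t\big)dt\Big),\qquad\sigma=\omega^2,\quad\tau=a\omega.
\]
The choice $W=0$ gives $N=1$. We look for $\sigma,\tau>0$ and a nonzero analytic $W$ which also gives $N=1$.

\step{Step 2: $N$ gains two derivatives.} Let $\mathcal W_s$ be the space of periodic functions with $\sum_j(1+|j|)^se^{|j|}|\widehat W_j|<\infty$. Expanding the exponential, we find
\[
N=1+\sum_{m\ge1}(-1)^m\sum_{j\in\mathbb Z^m}\widehat W_{j_1}\cdots\widehat W_{j_m}\,e^{iJ\theta}I_j,\qquad J=j_1+\dots+j_m,
\]
\[
I_j=\int_{0<t_1<\dots<t_m<1}\exp\Big(-\sigma\int_0^1g^2ds+i\tau\int_0^1(1-2s)g\,ds\Big)dt_1\cdots dt_m,
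\]
where $g(s)=\sum_lj_l(\un_{s<t_l}-t_l)$. The constant values of $g$ on $(0,t_1)$ and on $(t_m,1)$ differ by $J$, so $\int g^2\ge\frac12J^2\min(t_1,1-t_m)$. Locally uniformly for complex $\sigma,\tau$ with $\Ree\sigma>0$, the integrand of $I_j$ is at most $C\exp(-c\int g^2)$. Hence
\[
|I_j|\le\frac C{(1+J^2)(m-1)!}.
\]
So $N$ depends analytically on $(\sigma,\tau,W)$, as a map with $W\in\mathcal W_0$ and values in $\mathcal W_2$. Its differential in $W$ at $W=0$ multiplies $e^{ij\theta}$ by $-\Theta(\sigma j^2-i\tau j)$, where
\[
\Theta(z)=\int_0^1e^{-zt(1-t)}dt.
\]

\step{Step 3: bifurcation.} By Lemma \ref{theta}, $\Theta$ has a simple zero $z_0=\sigma_0-i\tau_0$ with $\sigma_0,\tau_0>0$. By dominated convergence, $j^2\Theta(\sigma_0j^2-i\tau_0j)\to2/\sigma_0$ as $|j|\to\infty$. So there is a largest integer $j$ for which $\sigma_0j^2-i\tau_0j$ is a zero. Replacing $z_0$ by this zero, we may assume that $\Theta(\sigma_0j^2-i\tau_0j)$ vanishes only for $j=\pm1$.

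We now argue as in \cite{CR}. Write $W=\eps(\cos\theta+w)$, with $w\in\mathcal W_0$ real and $\widehat w_{\pm1}=0$. The map $(\eps,\sigma,\tau,w)\mapsto(N-1)/\eps$ is analytic, takes real values in $\mathcal W_2$, and vanishes at $(0,\sigma_0,\tau_0,0)$. At this point, its differential in $w$ is an isomorphism onto the real functions of $\mathcal W_2$ without the modes $\pm1$. Its differential in $(\sigma,\tau)$ is
\[
(\dot\sigma,\dot\tau)\mapsto-\Ree\big(\Theta'(z_0)(\dot\sigma-i\dot\tau)e^{i\theta}\big),
\]
an isomorphism onto the span of $\cos\theta$ and $\sin\theta$. The implicit function theorem gives a solution of $N=1$ for every small $\eps\ne0$. With $a=\tau/\sqrt\sigma$, the potentials built from $0$ and from $W$ both represent $e^{ax_1}$. The proof of Theorem \ref{uniq} is complete. \qed

\appendix
\section{}

\begin{lemma}\label{elem}
\emph{(i)} Let $(\phi_p)$ be orthonormal in $L^2(X)$, let $E_p\in\RR$, and let $\chi$ be real and bounded with compact support. For $j\ge1$,
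\[
\sum e^{-E_p}(E_p)_+^j\|\chi\phi_p\|_{L^2}^2\le\frac14\sum e^{-E_p}\|\nabla(\chi\phi_p)\|_{L^2}^2+C_j\|\chi\|_{L^2}^2.
\]
\emph{(ii)} Let $B$ be a ball or the torus, and let $(w_p)_{p\ge1}$ be orthogonal in $L^2(B)$ with nonincreasing norms. Then $\|w_p\|_{L^2(B)}^2\le C_B\,p^{-1-2/d}\sum_q\|w_q\|^2_{H^1(B)}$.
\end{lemma}

\begin{proof}
(i) For $s\ge0$ we have $e^{-E}E_+^j\le\frac14e^{-E}s+C_j(1+s)^{-d}$, as one sees by distinguishing $s\ge4E_+^j$ from $s<4E_+^j$. Integrate against the spectral measure of $H$ in the vector $\chi\phi_p$ and sum over $p$. The last term contributes at most $C_j\Tr\chi(1+H)^{-d}\chi=C\|\chi\|_{L^2}^2$.

(ii) By the min-max principle and Weyl's law for the Neumann or periodic Laplacian, $\sum_{q\le p}\|w_q\|_{H^1}^2/\|w_q\|_{L^2}^2\ge cp^{1+2/d}$.
\end{proof}

\begin{lemma}\label{entropy}
\emph{(i)} Let $\Lambda=\operatorname{diag}(\lambda_q)$, with $\lambda_q>0$, have finite trace and entropy. If $(1-\delta)\Lambda\le G\le(1+\delta)\Lambda$ with $\delta\le\frac12$, then
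\[
\Tr\beta(G)\le\Tr\beta(\Lambda)+\sum(G_{qq}-\lambda_q)\log\lambda_q+\delta^2\Tr\Lambda.
\]
\emph{(ii)} If $\tau\le\sigma$ are density operators with finite entropy and $\eta>0$, then
\[
\Tr\beta(\sigma)-\Tr\beta(\tau)\le\Tr\big((\sigma-\tau)\log(\sigma+\eta)\big).
\]
\end{lemma}

\begin{proof}
(i) For $x,y>0$ we have $\beta(x)-\beta(y)-(x-y)\log y\le(x-y)^2/y$. Take for $x$ an eigenvalue of $G$ and $y=\lambda_q$, weight by the squared overlap of the eigenvectors, and sum. Write $G-\Lambda=\Lambda^{1/2}S\Lambda^{1/2}$ with $\|S\|_{op}\le\delta$. The right-hand sides then add up to $\Tr(\Lambda S^2)\le\delta^2\Tr\Lambda$.

(ii) Let $\beta_\eta(s)=\int_0^s\log(r+\eta)\,dr$. The function $\beta_\eta-\beta$ is increasing, and the eigenvalues of $\sigma$ dominate those of $\tau$. So the left-hand side is at most $\Tr\beta_\eta(\sigma)-\Tr\beta_\eta(\tau)$. Now sum the convexity inequality $\beta_\eta(x)-\beta_\eta(y)\le(x-y)\log(x+\eta)$ as in (i).
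\end{proof}

\begin{lemma}\label{theta}
The function $\Theta$ has zeros. They are simple and non-real, they come in conjugate pairs, and their real parts are positive.
\end{lemma}

\begin{proof}
Integrating $\frac d{dt}\big((1-2t)e^{-zt(1-t)}\big)$ over $[0,1]$ gives $4z\Theta'+(z+2)\Theta=2$. Hence the zeros are simple. The function $\Theta$ is entire of exponential type, so without zeros it would be the exponential of an affine function, which the differential equation excludes. It is positive on the real axis. Finally, the substitution $s=(t-\frac12)^2$ and an integration by parts give
\[
ze^{z/4}\Theta(z)=2(e^{z/4}-1)+\frac12\int_0^{1/4}(e^{zs}-1)s^{-3/2}ds.
\]
The right-hand side has negative real part when $\Ree z\le0$ and $z\ne0$.
\end{proof}

\end{document}
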